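\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hmr}{H^m_{0,\mathrm{rad}}(B)}
\newcommand{\Cr}{C^\infty_{0,\mathrm{rad}}(B)}
\newcommand{\Unm}{{\mathsf U}_{n,m,\alpha}}
\newcommand{\Smn}{\Sigma_{n,m}}
\newcommand{\crit}{2_m^\star}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the supercritical Sobolev type inequality]{A short proof of the supercritical Sobolev type inequality in higher order Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 35J30}
\keywords{supercritical Sobolev inequality; radial functions; variable exponent; higher order elliptic problems}

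\begin{document}

\begin{abstract}
Let $B$ be the unit ball of $\mathbb R^n$, $1\le m<n/2$, $2_m^\star=2n/(n-2m)$, and $\alpha>0$. Q.A. Ng\^o and V.H. Nguyen, extending a first order result of J.M. do \'O, B. Ruf, and P. Ubilla, proved that
\[
\sup\Big\{\int_B|u|^{2_m^\star+|x|^\alpha}dx : u\in H^m_{0,\mathrm{rad}}(B),\ \|\nabla^mu\|_{L^2(B)}\le1\Big\}<+\infty .
\]
We prove this from Taylor's formula and the Cauchy--Schwarz inequality. The proof treats all $m$ at once, gives an explicit bound, and quotes no radial lemma and no inequality of Sobolev, Hardy, or Rellich type. We then give short proofs of their results on the sharp constant, on optimal functions, and on the associated polyharmonic equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, $n\ge3$. The Sobolev embedding of $H^1_0(B)$ into the Lebesgue spaces stops at the exponent $2^\star=2n/(n-2)$. Radial symmetry does not move this threshold, because radial functions can concentrate at the origin. They cannot concentrate anywhere else, however, and do \'O, Ruf, and Ubilla \cite{DRU} showed that for such functions $2^\star$ may be replaced by the variable exponent $2^\star+|x|^\alpha$, $\alpha>0$. Ng\^o and Nguyen \cite{NN} extended this to derivatives of any order. The purpose of this note is to give a short and self-contained proof of their theorem.

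We begin with the notation. For an integer $1\le m<n/2$, let $\nabla^m=\Delta^{m/2}$ if $m$ is even and $\nabla^m=\nabla\Delta^{(m-1)/2}$ if $m$ is odd. The space $H^m_0(B)$ carries the norm $\|u\|=\|\nabla^mu\|_{L^2(B)}$, and $\Hmr$ is the closure in it of $\Cr$, the smooth radial functions with compact support in $B$. With $\omega$ the area of the unit sphere, we put
\[
\crit=\frac{2n}{n-2m},\qquad \kappa=\frac{n-2m}2,\qquad A=\max\big\{1,(\kappa\omega)^{-1/2}\big\},
\]
and
\begin{equation}\label{eq:U}
\Unm=\sup\Big\{\int_B|u|^{\crit+|x|^\alpha}dx : u\in\Hmr,\ \|u\|\le1\Big\}.
\end{equation}
The main theorem is \cite[Theorem 1.1]{NN}. We state it with an explicit bound, and we include the more general exponents treated in \cite[Section 3.1]{NN}.

\begin{theorem}\label{thm:main}
Let $1\le m<n/2$ and $\alpha>0$. Then
\[
\Unm\le \kappa^{-2}A^{\crit-1}e^{\kappa/\alpha}<+\infty .
\]
The supremum in \eqref{eq:U} remains finite if $|x|^\alpha$ is replaced by $f(|x|)$, where $f:[0,1)\to[0,\infty)$ is continuous and $f(r)|\ln r|$ is bounded near $r=0$.
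\end{theorem}

As in \cite{NN}, an embedding follows at once.

\begin{corollary}\label{cor:emb}
Let $1\le m<n/2$ and $\alpha>0$. Then $\Hmr$ embeds continuously into the variable exponent space $L_{\crit+|x|^\alpha}(B)$, whose norm is
\[
\inf\Big\{\lambda>0:\int_B|u/\lambda|^{\crit+|x|^\alpha}dx\le1\Big\}.
\]
\end{corollary}

Let us compare the available proofs. In \cite{NN}, the case $m=1$ is quoted from \cite{DRU}. For $m\ge2$, a Hardy--Rellich inequality is derived from results of Tertikas and Zographopoulos \cite{TZ}, separately for even and odd $m$. The substitution $s=r^m$ then leads to a first order problem in the fractional dimension $n/m$, which is solved by means of a Sobolev inequality in that dimension. A shorter route can be assembled from the literature: the higher order radial lemma of de Figueiredo, dos Santos, and Miyagaki \cite{FSM} bounds $|u|^{|x|^\alpha}$, and the critical Sobolev inequality bounds what is left. That route leaves the work to two substantial theorems. Our proof needs neither of them. It rests on the single inequality
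\[
\omega\, r^{2\kappa}u(r)^2\le\frac1\kappa\int_r^1\Big(\frac rs\Big)^{\kappa}d\mu(s),
\]
where $\mu$ is a positive measure of mass at most $\|u\|^2$, and this inequality is Taylor's formula followed by Cauchy--Schwarz. Its supremum and its integral against $dr/r$ give everything that is needed. The whole proof consists of Lemma \ref{lem:key} and Section \ref{sec:main}.

The ingredients have precedents. Controlling $|u|^{|x|^\alpha}$ by a pointwise bound on $u$ is the idea of \cite{DRU}, and it is also used in \cite{NN}. Up to constants, the two estimates of Lemma \ref{lem:key} are a radial lemma, of the kind going back to Strauss \cite{Str} and Ni \cite{Ni}, and a Rellich inequality. Both are known, and so is their use in proving radial embeddings; see \cite{FSM}, and Musina \cite{Mus} for an approach through the Emden--Fowler transform. The comparison between the derivatives of a radial function and those of its profile appears in \cite[Theorem 2.2]{FSM} and, on manifolds, in \cite[Theorem 1.1]{DLP}. Cauchy--Schwarz with a power weight, followed by Fubini's theorem, is a classical way to prove inequalities of Hardy type; see \cite[Chapter IX]{HLP}. Our contribution is to arrange these ideas so that one computation proves the theorem.

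Lemma \ref{lem:key} also leads quickly to the other three theorems of \cite{NN}, namely Theorems 1.3--1.5 there. Let $\Smn$ be the supremum \eqref{eq:U} with the constant exponent $\crit$.

\begin{theorem}\label{thm:strict}
Let $1\le m<n/2$ and $\alpha>0$. Then $\Unm\ge\Smn$, with strict inequality if $\alpha\le n-2m$. Moreover, $\Unm\to\Smn$ as $\alpha\to+\infty$.
\end{theorem}

\begin{theorem}\label{thm:attain}
Let $1\le m<n/2$ and $\alpha>0$. The supremum \eqref{eq:U} is attained whenever $\Unm>\Smn$.
\end{theorem}

\begin{theorem}\label{thm:pde}
Let $1\le m<n/2$ and $0<\alpha\le n-2m$. Then the problem
\begin{equation}\label{eq:pde}
(-\Delta)^mu=u^{\crit+|x|^\alpha-1}\ \text{ in }B,\qquad u>0\ \text{ in }B,\qquad u\in H^m_0(B),
\end{equation}
has a radial weak solution.
\end{theorem}

For these three results we keep the variational scheme of \cite{BN,DRU,NN}, and we quote some classical theorems, each stated where it is used. Two steps become shorter. Dominated convergence replaces the cut-off arguments of \cite{NN}, and the inequality $e^y\ge1+y$ replaces the asymptotic expansions of \cite[Section 2.2]{NN}.

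The remaining sections are arranged as follows.

\tableofcontents

\section{Preliminaries}

From now on we write $p=\crit$, $r=|x|$, and $q=q(x)=p+r^\alpha$. Note that
\[
\kappa p=n,\qquad \kappa(p-2)=2m .
\]
A radial function and its profile are denoted by the same letter.

\begin{lemma}\label{lem:key}
If $u\in\Hmr$ and $\|u\|\le1$, then
\begin{equation}\label{eq:two}
|u(x)|\le A\,r^{-\kappa}\sqrt{1-r^\kappa}\quad\text{a.e. in }B,\qquad\text{and}\qquad \int_B\frac{u^2}{r^{2m}}\,dx\le\frac1{\kappa^2}.
\end{equation}
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $u\in\Cr$. For every unit vector $\theta$, the $m$-th derivative of the profile is
\[
u^{(m)}(s)=\sum_{i_1,\dots,i_m}\theta_{i_1}\cdots\theta_{i_m}\,\partial_{i_1}\cdots\partial_{i_m}u(s\theta),
\]
and the squares of the coefficients $\theta_{i_1}\cdots\theta_{i_m}$ add up to $1$. By Cauchy--Schwarz and integration by parts, the measure $d\mu(s)=\omega\,u^{(m)}(s)^2s^{n-1}ds$ therefore satisfies
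\[
\int_0^1d\mu\le\sum_{i_1,\dots,i_m}\int_B(\partial_{i_1}\cdots\partial_{i_m}u)^2dx=\int_Bu\,(-\Delta)^mu\,dx=\|u\|^2\le1 .
\]
Since the profile vanishes near $1$, Taylor's formula gives
\[
|u(r)|=\Big|\int_r^1\frac{(s-r)^{m-1}}{(m-1)!}\,u^{(m)}(s)\,ds\Big|\le\int_r^1s^{m-1}|u^{(m)}(s)|\,ds .
\]
We write $s^{2m-2}=s^{-\kappa-1}\cdot s^{n-1-\kappa}$ and apply Cauchy--Schwarz to get
\begin{equation}\label{eq:one}
\omega\,r^{2\kappa}u(r)^2\le r^{2\kappa}\int_r^1s^{-\kappa-1}ds\int_r^1s^{-\kappa}d\mu(s)=\frac{1-r^\kappa}{\kappa}\int_r^1\Big(\frac rs\Big)^\kappa d\mu(s).
\end{equation}
The last integral is at most $1$, which is the first estimate. Integrating \eqref{eq:one} against $dr/r$ gives the second:
\[
\int_B\frac{u^2}{r^{2m}}\,dx=\int_0^1\omega\,r^{2\kappa}u(r)^2\,\frac{dr}r\le\frac1\kappa\int_0^1\int_0^s\Big(\frac rs\Big)^\kappa\frac{dr}r\,d\mu(s)\le\frac1{\kappa^2}.\qedhere
\]
\end{proof}

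\section{The supercritical Sobolev type inequality}\label{sec:sobolev}

\subsection{Finiteness of the supremum: Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $u\in\Hmr$ with $\|u\|\le1$. Since $r^\alpha\ln(1/r)\le1/\alpha$, we have $r^{-\kappa r^\alpha}\le e^{\kappa/\alpha}$. The two estimates in \eqref{eq:two} now give
\[
\int_B|u|^{p+r^\alpha}dx\le\int_Bu^2\,(Ar^{-\kappa})^{p-2+r^\alpha}dx\le A^{p-1}e^{\kappa/\alpha}\int_B\frac{u^2}{r^{2m}}\,dx\le\frac{A^{p-1}e^{\kappa/\alpha}}{\kappa^2},
\]
which is the asserted bound.

For a general $f$, use \eqref{eq:two} to choose $r_0\in(0,1)$, independent of $u$, such that $|u|\le1$ for $r\ge r_0$. By hypothesis $f(r)\ln(Ar^{-\kappa})$ is bounded on $(0,r_0]$, say by $L\ge0$. Hence $|u|^{f(r)}\le e^L$ a.e. in $B$, and the same computation gives $\int_B|u|^{p+f(r)}dx\le\kappa^{-2}A^{p-2}e^L$. \qed

\subsection{The embedding: Proof of Corollary \ref{cor:emb}}

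If $u\in\Hmr$ and $0<\|u\|\le1$, then $\|u\|^q\le\|u\|^p$. Applying \eqref{eq:U} to $u/\|u\|$, we obtain
\begin{equation}\label{eq:scale}
\int_B|u|^qdx\le\Unm\|u\|^p\qquad\text{whenever }\|u\|\le1 .
\end{equation}
Thus the norm of any $u\in\Hmr$ in $L_{\crit+|x|^\alpha}(B)$ is at most $\max\{1,\Unm^{1/p}\}\,\|u\|$. \qed

\section{The sharp constant}

Nothing from here on is needed for Theorem \ref{thm:main}. The case $f=0$ of that theorem shows that $\Smn$ is finite, so that $\int_B|u|^pdx\le\Smn\|u\|^p$ on $\Hmr$.

\subsection{Comparison with the critical term}

The difference of the two integrands was already considered in \cite{DRU}. The point of the next lemma is that it has an integrable majorant.

\begin{lemma}\label{lem:dom}
Let $R\ge1$. There is $C=C(n,m,\alpha,R)$ such that, for $0<r<1$ and $0\le t\le RAr^{-\kappa}$,
\begin{equation}\label{eq:dom}
t^{r^\alpha}\le C\qquad\text{and}\qquad|t^q-t^p|\le Cr^{\alpha-n}\ln(e/r).
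\end{equation}
Consequently, if $(u_j)$ is bounded in $\Hmr$ and $u_j\to u$ a.e., then
\begin{equation}\label{eq:cont}
\int_B(|u_j|^q-|u_j|^p)\,dx\to\int_B(|u|^q-|u|^p)\,dx,
\end{equation}
and the same holds with positive parts in place of absolute values.
\end{lemma}

\begin{proof}
Put $M=RAr^{-\kappa}\ge1$. Then $t^{r^\alpha}\le M^{r^\alpha}\le RAe^{\kappa/\alpha}$, and so $M^q\le Cr^{-n}$. For $t>0$, the mean value theorem gives $\sigma\in(p,q)$ with
\[
|t^q-t^p|=r^\alpha t^\sigma|\ln t|\le r^\alpha\max\{1,M^q\ln M\}.
\]
This proves \eqref{eq:dom}. The function $r^{\alpha-n}\ln(e/r)$ is integrable over $B$, so \eqref{eq:cont} and its variant follow from \eqref{eq:two} and dominated convergence.
\end{proof}

\subsection{Estimates for bubbles}

Let $W$ be the positive multiple of $(1+|x|^2)^{-\kappa}$ with $\|\nabla^mW\|_{L^2(\R^n)}=1$. The sharp Sobolev inequality \cite{Lieb,Swa} states that
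\begin{equation}\label{eq:sharp}
\int_B|u|^pdx\le\|u\|^p\int_{\R^n}W^pdx\qquad\text{for all }u\in H^m_0(B).
\end{equation}
Fix $\eta\in\Cr$ with $0\le\eta\le1$ and $\eta=1$ for $r\le1/2$. For small $\eps>0$ set
\[
W_\eps(x)=\eps^{-\kappa}W(x/\eps),\qquad w_\eps=\eta W_\eps/\|\eta W_\eps\| .
\]
The derivatives of $W_\eps$ of order $j$ are $O(\eps^\kappa r^{-2\kappa-j})$. Applying this for $r\ge1/2$, we find that $\|\eta W_\eps\|^2=1+O(\eps^{2\kappa})$ and $\int_B(\eta W_\eps)^pdx=\int_{\R^n}W^pdx+O(\eps^n)$. Together with \eqref{eq:sharp}, this shows that $\Smn=\int_{\R^n}W^pdx$ and
\begin{equation}\label{eq:bubble}
\int_Bw_\eps^p\,dx=\Smn+O(\eps^{2\kappa}).
\end{equation}

\begin{lemma}\label{lem:gain}
Let $0<\alpha\le n-2m$ and $0<a\le b$. If $\eps$ is small enough, then
\[
\int_B\frac{(tw_\eps)^q}{q}\,dx>\frac{\Smn t^p}{p}\qquad\text{for all }t\in[a,b].
\]
\end{lemma}

\begin{proof}
Put $z=tw_\eps$; the constants $c,C>0$ below do not depend on $t$ or $\eps$. Using $e^y\ge1+y$ twice, we get $p/q\ge e^{-r^\alpha}$ and then
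\begin{equation}\label{eq:tangent}
\frac pq\,z^q\ge z^p(z/e)^{r^\alpha}\ge z^p+r^\alpha z^p\ln(z/e),
\end{equation}
where the last term is $0$ if $z=0$. For $r<\eps$ we have $z\ge c\eps^{-\kappa}$, so the integral of that term over $\{r<\eps\}$ is at least $c\eps^\alpha|\ln\eps|$. For $r>\eps$, fix $0<\delta<(n-\alpha)/(2\kappa)$ and use $z^p\ln(z/e)\ge-Cz^{p-\delta}$ and $z\le C\eps^\kappa r^{-2\kappa}$. The integral of the same term over $\{\eps<r<1\}$ is then at least
\[
-C\eps^{n-\kappa\delta}\int_\eps^\infty r^{\alpha+2\kappa\delta-n-1}dr\ge-C\eps^{\alpha+\kappa\delta}.
\]
Hence \eqref{eq:bubble} and \eqref{eq:tangent} yield
\[
p\int_B\frac{z^q}q\,dx\ge\Smn t^p+c\eps^\alpha|\ln\eps|-C\eps^{\alpha+\kappa\delta}-C\eps^{2\kappa}.
\]
Since $\alpha\le2\kappa$, the logarithmic term dominates the last two.
\end{proof}

\subsection{Bounds for the sharp constant: Proof of Theorem \ref{thm:strict}}

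We have $\|w_\eps\|=1$ and $w_\eps\to0$ a.e. By \eqref{eq:cont} and \eqref{eq:bubble}, $\int_Bw_\eps^q\,dx\to\Smn$, so $\Unm\ge\Smn$. If $\alpha\le n-2m$, then Lemma \ref{lem:gain} with $t=1$ gives $\int_Bw_\eps^q\,dx>\Smn$ for small $\eps$, because $q\ge p$.

Finally, put $M=Ar^{-\kappa}\ge1$. For $0\le t\le M$ we have $t^q-t^p\le M^q-M^p$, so by \eqref{eq:two}
\[
\Unm\le\Smn+\int_B(M^q-M^p)\,dx .
\]
The integrand is integrable by \eqref{eq:dom} and decreases to $0$ as $\alpha\to+\infty$. Hence $\Unm\to\Smn$. \qed

\subsection{Existence of optimal functions: Proof of Theorem \ref{thm:attain}}

Let $(u_j)$ be a maximizing sequence for \eqref{eq:U}. Passing to a subsequence, we may assume that $u_j\to u$ weakly in $\Hmr$ and a.e. Put $a=\|u\|\le1$, so that $\limsup\|u_j-u\|^2\le1-a^2$. The Brezis--Lieb lemma \cite{BL} states that a bounded sequence in $L^p$ converging a.e. to $u$ satisfies $\int|u_j|^p=\int|u_j-u|^p+\int|u|^p+o(1)$. Adding \eqref{eq:cont} to this and using \eqref{eq:scale}, we obtain
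\[
\Unm=\lim_{j\to\infty}\int_B|u_j-u|^pdx+\int_B|u|^qdx\le\Smn(1-a^2)+\Unm a^2 .
\]
Since $\Unm>\Smn$, this forces $a=1$. The limit in the middle is then $0$, and $u$ is a maximizer. \qed

\section{Higher order elliptic problems: Proof of Theorem \ref{thm:pde}}

On $\Hmr$ consider the functional
\[
I(u)=\frac12\|u\|^2-\int_B\frac{u_+^q}{q}\,dx .
\]
By \eqref{eq:two} and \eqref{eq:dom}, we have $u_+^{q-1}\le C|u|^{p-1}$ on bounded subsets of $\Hmr$. So $u\mapsto u_+^{q-1}$ is bounded on bounded sets and continuous as a map into $L^{p'}(B)$, where $p'=p/(p-1)$, and $I$ is of class $C^1$.

We use the mountain pass theorem in the form of \cite[Theorem 2.2]{BN}. Suppose that a $C^1$ functional $I$ satisfies $I(0)=0$, $I\ge\rho>0$ on a sphere $\|u\|=\tau$, and $I(v)<0$ for some $v$ with $\|v\|>\tau$. Let $c\ge\rho$ be the infimum, over all paths from $0$ to $v$, of the maximum of $I$ on the path. Then there is a sequence $(u_j)$ with $I(u_j)\to c$ and $I'(u_j)\to0$.

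By \eqref{eq:scale}, the condition on the sphere holds for small $\tau<1$. Put
\[
h(t)=\frac{t^2}2-\frac{\Smn t^p}p,\qquad c_*=\max_{t\ge0}h(t)=\frac mn\,\Smn^{-2/(p-2)},
\]
and choose $0<a<1<b$ with $a^2/2<c_*$ and $h(b)<0$. For small $\eps$, Lemma \ref{lem:gain} gives $I(tw_\eps)<h(t)$ on $[a,b]$, while $I(tw_\eps)\le a^2/2$ on $[0,a]$. We may therefore take $v=bw_\eps$, and the straight path shows that $0<c<c_*$.

Since $q\ge p$, the resulting sequence satisfies
\[
\frac mn\|u_j\|^2\le I(u_j)-\frac1p\langle I'(u_j),u_j\rangle=c+o(1)+o(1)\|u_j\| .
\]
Hence it is bounded. Along a subsequence, $u_j\to u$ weakly and a.e., and $\|u_j\|\to l$ with $(m/n)l^2\le c<c_*$, that is, $\Smn l^{p-2}<1$. The functions $(u_j)_+^{q-1}$ are bounded in $L^{p'}(B)$ and converge a.e., hence weakly, so $I'(u)=0$. If $u=0$, then Lemma \ref{lem:dom} gives
\[
l^2=\lim_{j\to\infty}\int_B(u_j)_+^q\,dx=\lim_{j\to\infty}\int_B(u_j)_+^p\,dx\le\Smn l^p .
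\]
This forces $l=0$ and thus $c=0$, a contradiction. So $u\ne0$.

It remains to check that $u$ solves \eqref{eq:pde}. The function $g=u_+^{q-1}\in L^{p'}(B)$ is radial, and $g\ne0$ because $\|u\|^2=\int_Bgu\,dx$. By \eqref{eq:sharp}, the equation $(-\Delta)^m\tilde u=g$ has a unique weak solution $\tilde u\in H^m_0(B)$. By uniqueness $\tilde u$ is radial, and testing both equations with $\tilde u-u\in\Hmr$ gives $\tilde u=u$. Finally, by Boggio's formula \cite[Lemma 2.27]{GGS}, the Dirichlet Green function $G$ of $(-\Delta)^m$ in $B$ is strictly positive. Approximate $g$ in $L^{p'}(B)$ and a.e. by non-negative functions $g_i\in C_0^\infty(B)$. The solutions $\int_BG(\cdot,y)g_i(y)\,dy$ converge to $u$ in $H^m_0(B)$, so Fatou's lemma gives
\[
u(x)\ge\int_BG(x,y)g(y)\,dy>0\qquad\text{for a.e. }x\in B .
\]
Thus $u$ is a radial weak solution of \eqref{eq:pde}. \qed

\end{document}
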